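\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\out}{out}
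\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\fr}{fr}

\begin{document}

\title[Singularity and normality of Hessenberg varieties]{On singularity and normality of Hessenberg varieties beyond the regular nilpotent case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe and Insko determined the singular permutation flags of regular nilpotent Hessenberg varieties in type A, and decided which of these varieties are normal. We extend the first result to all regular elements in all Lie types: a Weyl flag is singular exactly when a matching problem in the root poset has no solution. We then study normality in type A for arbitrary matrices. For abelian Hessenberg functions we classify the normal Hessenberg varieties completely. For other Hessenberg functions we decide whether the Hessenberg scheme is normal of the expected dimension, except at one value of an explicit invariant.
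\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $n\times n$ complex matrix, and let $h\colon[n]\to[n]$ be nondecreasing with $h(i)>i$ for $i<n$. The Hessenberg variety $\Hess(X,h)$ consists of the complete flags $V_\bullet$ in $\C^n$ with $XV_i\subseteq V_{h(i)}$ for all $i$. It has an analogue in every Lie type \cite{DPS}.

For the regular nilpotent matrix $N$, Abe and Insko \cite{AI} proved two theorems. A permutation flag is singular if and only if the permuted complement of the diagram of $h$ contains a full lower diagonal. The variety $\Hess(N,h)$ is non-normal if and only if $h(i-1)=i$ and $h(i)=i+1$ for some $1<i<n-1$. These results extend work of Kostant \cite{Kos} and of Insko and Yong \cite{IY} on Peterson varieties. Abe and Insko asked for versions in other Lie types and for other regular elements.

Insko, Precup and Woo \cite{IPW} have since found the singular Weyl flags for all regular elements in all types, for the minimal indecomposable Hessenberg space. For non-regular matrices, the closest results concern two particular Hessenberg functions. Insko and Precup \cite{IP} describe the singular locus when $X$ is diagonalizable and $h(i)=i+1$. Escobar, Precup and Shareshian \cite{EPS} treat $h=(n-1,n,\dots,n)$.

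In this paper we find the singular Weyl flags for all regular elements and all indecomposable Hessenberg spaces. This answers the question of \cite{AI} for the first of their theorems. For normality we stay in type A and remove every hypothesis on the matrix.

\subsection{Preview of the main results}

Let $G$ be a complex semisimple group or $\GL_n$, with Borel subgroup $B$, Cartan subalgebra $\ft\subseteq\fb$, roots $\Phi$ and simple roots $\Delta$. A Hessenberg space is a $B$-stable subspace $H$ with $\fb\subseteq H\subseteq\fg$. Put
\[
I=\{\gamma\in\Phi^+\mid \fg_{-\gamma}\not\subseteq H\},\qquad d=\dim H/\fb .
\]
We always assume that $H$ is indecomposable, meaning $I\cap\Delta=\emptyset$. An element $x\in\fg$ defines a section of $G\times^B(\fg/H)$. Its zero scheme is $\Hess(x,H)$, and the Hessenberg variety is the associated reduced scheme. Every component has dimension at least $d$.

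Suppose that $x=s+\sum_{\alpha\in J}e_\alpha$, where $J\subseteq\Delta$, the $e_\alpha$ are nonzero root vectors, and $s\in\ft$ is killed by $J$. Every regular element, and every matrix, is conjugate to an element of this form. For $w$ in the Weyl group and $S\subseteq\Phi$, put
\[
I_w=\{\gamma\in w(I)\mid\gamma(s)=0\},\qquad
\nabla S=\{\gamma+\alpha\in\Phi\mid\gamma\in S,\ \alpha\in J\}.
\]

\begin{theorem}\label{thm:weyl}
At a Weyl flag $wB\in\Hess(x,H)$, the tangent space has dimension
\[
d+\max_{S\subseteq I_w}\bigl(|S|-|\nabla S|\bigr).
\]
If $x$ is regular, then $wB$ is a nonsingular point of the Hessenberg variety if and only if there is an injection $\iota\colon I_w\to\Phi$ with $\iota(\gamma)-\gamma\in J$ for all $\gamma$.
\end{theorem}

The remaining results are in type A, where $d=\sum_i(h(i)-i)$. Call a pair $(i,j)$ with $i<j$ an \textbf{edge} if $j\le h(i)$, and a \textbf{gap} otherwise. For an eigenvalue $c$ of $X$, let $\lambda_{(c,l)}$ be the number of Jordan blocks with eigenvalue $c$ and size at least $l$. The nonzero numbers $\lambda_k$, with $k=(c,l)$, are the \textbf{columns} of $X$. Fix a total order on the indices $k$ in which $(c,l)$ precedes $(c,l+1)$.

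A \textbf{coloring} $\kappa$ gives each element of $[n]$ an index $k$, using $k$ exactly $\lambda_k$ times. Put
\[
\cod(\kappa)=\#\{\text{edges }(i,j)\mid\kappa(i)<\kappa(j)\}-\#\{\text{gaps }(i,j)\mid\kappa(i)=\kappa(j)\}.
\]
Let $\sigma$ be the minimum of $\cod(\kappa)$ over the colorings that have a gap $(i,j)$ with $\kappa(i)\le\kappa(j)$. If there are no gaps, put $\sigma=\infty$.

\begin{theorem}\label{thm:sigma}
Let $X$ and $h$ be arbitrary.
\begin{enumerate}
\item If $\sigma\ge1$, then $\Hess(X,h)$ is integral of dimension $d$, and its singular locus has codimension at least $\sigma$. It is normal if $\sigma\ge2$.
\item If $\sigma\le0$, then $\Hess(X,h)$ is not a normal scheme of dimension $d$.
\end{enumerate}
\end{theorem}

The non-normal varieties of \cite{AI} belong to the remaining case $\sigma=1$. We settle this case when $h$ is \textbf{abelian} \cite{HP}, that is, when $h(1)\ge a$ and $h(a+1)=n$ for some $1\le a<n$.

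Call $S\subseteq[n]$ \textbf{matchable} if there are gaps $(i,j_i)$ for $i\in S$, with distinct $j_i$. Let $\out(S)$ be the number of edges $(i,j)$ with $i\in S$ and $j\notin S$. Define
\begin{align*}
\omega(\rho)&=\min\{\out(S)\mid S\text{ matchable},\ |S|=\rho\},\\
f(\rho)&=\max\Bigl\{\sum_k u_k(\lambda_k-u_k)\Bigm| u_k\in\mathbb Z,\ 0\le u_k\le\lambda_k,\ \sum_ku_k=\rho\Bigr\},
\end{align*}
with $\omega(\rho)=\infty$ if there is no such $S$. A vector $(u_k)$ attaining $f(\rho)$ is \textbf{optimal}. A \textbf{split pair} of it consists of two indices $k,k'$ with the same eigenvalue such that $\lambda_k=\lambda_{k'}$ and $u_k\ne u_{k'}$. We call $\rho$ \textbf{critical} if some optimal vector with sum $\rho$ has two disjoint split pairs. Section~\ref{sec:modules} shows how to read off $f$ and the critical values from the Jordan form.

\begin{theorem}\label{thm:normal}
Let $h$ be abelian and let $X$ be any non-scalar matrix. The Hessenberg variety of $(X,h)$ is normal if and only if, for all $1\le\rho\le n/2$,
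\begin{equation}\label{eq:main}
\omega(\rho)-f(\rho)\ \ge\
\begin{cases}2&\text{if $\rho$ is critical},\\ 1&\text{otherwise}.\end{cases}
\end{equation}
In that case $\Hess(X,h)$ is reduced of dimension $d$.
\end{theorem}

A scalar matrix gives the whole flag variety. For arbitrary $h$ and $1\le a<n$, define an abelian function by $h^{(a)}(i)=\max(h(i),a)$ for $i\le a$, and $h^{(a)}(i)=n$ for $i>a$.

\begin{corollary}\label{cor:local}
For arbitrary $X$ and $h$, if $\Hess(X,h)$ is a normal scheme of dimension $d$, then every $h^{(a)}$ satisfies \eqref{eq:main}.
\end{corollary}

We do not prove the converse. Thus the case of non-abelian $h$ with $\sigma=1$ is only partly settled here.

\begin{example}
Let $n=4m$ and $2\le a\le n-m-1$. Put $h(i)=a+m-1$ for $i<a$, $h(a)=a+m$, and $h(i)=n$ for $i>a$. Then $\omega(\rho)=\rho(m-1)+1$ whenever it is finite, and it is finite for $\rho=2$. If $X$ has four columns, all equal to $m$, then $f(\rho)\le\rho(m-1)$, with equality for $\rho\le4$.

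If $X$ is diagonalizable, no $\rho$ is critical, and the variety is normal. If $X$ is nilpotent with $m$ blocks of size $4$, then $\rho=2$ is critical. The variety is then not normal, although it is irreducible by Theorem~\ref{thm:sigma} and Lemma~\ref{lem:rank}. For $m\ge2$, this $h$ satisfies the normality condition of \cite{AI}.
\end{example}

\section{Background on Hessenberg schemes and modules}

\subsection{The non-transversal locus}

For an invariant nondegenerate form on $\fg$ we have $H^\perp=\bigoplus_{\gamma\in I}\fg_\gamma$. In type A, this space is spanned by the matrix units at the gaps. For $gB\in\Hess(x,H)$, put
\[
\cN(gB)=\{z\in g\cdot H^\perp\mid[x,z]=0\}.
\]
Let $\Sigma=\Sigma(x,H)$ be the closed subset where $\cN\ne0$. The next lemma is a coordinate-free form of the Jacobian computation in \cite{AI}.

\begin{lemma}\label{lem:tangent}
The tangent space of $\Hess(x,H)$ at $gB$ has dimension $d+\dim\cN(gB)$. If $\dim\Sigma<d$, the scheme is reduced of dimension $d$, with singular locus $\Sigma$. It is normal of dimension $d$ if and only if $\dim\Sigma\le d-2$.
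\end{lemma}

\begin{proof}
Put $y=g^{-1}\cdot x$. The differential of the defining section is $\ad y\colon\fg/\fb\to\fg/H$. Its cokernel is dual to $(H+[y,\fg])^\perp=g^{-1}\cdot\cN(gB)$, which proves the first claim.

Hence a component of dimension greater than $d$ lies in $\Sigma$. If there is none, the scheme is a local complete intersection with singular locus $\Sigma$. It is then Cohen--Macaulay, and Serre's criteria give the other claims.
\end{proof}

\begin{lemma}\label{lem:mono}
The number $\dim\Sigma(x,H)-\dim H/\fb$ is upper semicontinuous in $x$. It does not increase when $H$ is enlarged.
\end{lemma}

\begin{proof}
The sets $\Sigma(x,H)$ are the fibers of a closed subset of $\fg\times G/B$, which gives the first claim.

Let $H\subseteq H'$, and let $C$ be a component of $\Sigma(x,H')$. The Zariski closure of $\exp(\C x)$ is a connected commutative group preserving $C$, so it has a fixed point $gB\in C$. Then $g^{-1}\cdot x\in\fb$, so $C$ meets $\Hess(x,H)$. The intersection lies in $\Sigma(x,H)$, and it is locally cut out in $C$ by $\dim H'/H$ equations.
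\end{proof}

We also use two published results for indecomposable $H$. The variety is connected for every $x$ \cite{Pre}. For regular $x$, the scheme $\Hess(x,H)$ is integral of dimension $d$ \cite{AFZ}.

\subsection{Modules}\label{sec:modules}

We regard $V=\C^n$ as a $\C[t]$-module through $X$. A finite-dimensional module $M$ has columns $m_k$, defined as above and extended by zero to all indices. Put $\delta(M)=\sum_k\binom{m_k}2$. We use three standard facts.

\begin{enumerate}
\item[(M1)] We have $\dim\Hom(M,M')=\sum_km_km'_k$. The module $M$ is a submodule of $M'$ up to isomorphism if and only if $m_k\le m'_k$ for all $k$, and the same holds for quotients.
\item[(M2)] The filtrations of $M$ whose subquotients are isomorphic to given modules $M_1,\dots,M_p$ form a variety that is empty or has dimension $\delta(M)-\sum_i\delta(M_i)$.
\item[(M3)] Suppose that $M$ has a filtration whose subquotient of index $k=(c,l)$ has dimension $\mu_k$ and is killed by $t-c$. For each $c$, the decreasing rearrangement of the $\mu_{(c,l)}$ is dominated by the columns $m_{(c,l)}$. Hence $\max\mu_k\le\max m_k$ and $\sum_k\binom{\mu_k}2\le\delta(M)$. Equality in the last inequality holds only if these rearrangements are the columns of $M$.
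\end{enumerate}
For (M1) and (M2), see \cite[Chapter II]{Mac}; (M2) is the degree formula for Hall polynomials. Fact (M3) describes the closure of a Richardson orbit \cite[Chapters 6 and 7]{CM}.

The successive increments of $u(\lambda_k-u)$ form the list $\lambda_k-1,\lambda_k-3,\dots,1-\lambda_k$. Merge these lists into $\eta_1\ge\dots\ge\eta_n$. Optimal vectors arise by selecting $\rho$ largest entries, so
\[
f(\rho)=\eta_1+\dots+\eta_\rho .
\]
The function $f$ is concave and satisfies $f(\rho)=f(n-\rho)$. The entries $u_k,u_{k'}$ of a split pair differ by one. The number $\rho$ is critical if and only if $2\le\rho\le n-2$, $\eta_{\rho-1}=\eta_{\rho+2}$, and there are two disjoint pairs of equal columns, each pair belonging to one eigenvalue, whose lists contain $\eta_\rho$.

\section{Tangent spaces at Weyl flags}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Put $e=\sum_{\alpha\in J}e_\alpha$ and $\fg_S=\bigoplus_{\gamma\in S}\fg_\gamma$. By the Jordan decomposition, $\cN=\cN(wB)$ is the kernel of $\ad e$ on $\fg_{I_w}$. The dimension formula is clear if $J=\emptyset$, so assume $J\ne\emptyset$.

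Since $e\in w\cdot H$, the set $w(I)$ is disjoint from $-J$. Thus $[e,\fg_S]\subseteq\fg_{\nabla S}$ for $S\subseteq I_w$, and $\dim\cN\ge|S|-|\nabla S|$. We find an $S$ giving equality.

Grade $\fg$ by the root lattice modulo the differences of elements of $J$. Then $e$ is homogeneous, and the subspace of its degree is $\fg_J$. So $\cN$ is graded. Let $\cN'$ be a nonzero graded piece, and let $S'$ be the set of roots occurring in it. Choose $z\in\cN'$ in which all of them occur.

The difference of two elements of $S'$ has height zero, so it is not a root. Thus the elements of $S'$ have pairwise nonpositive inner products. They lie in $w(\Phi^+)$, so they are linearly independent. It follows that $[\ft,z]=\fg_{S'}$.

It also follows that $[z,\fg_{-S'}]$ is the span of the coroots of $S'$. This span contains an element $\theta$ with $\gamma(\theta)=2$ for all $\gamma\in S'$. So $z$ lies in an $\mathfrak{sl}_2$-triple with neutral element $\theta\in\ft$.

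Since $e$ commutes with $z$, we have $\alpha(\theta)\ge0$ for all $\alpha\in J$. Every root of $\nabla S'$ therefore takes a value at least $2$ on $\theta$, and $\fg_{\nabla S'}\subseteq[z,\fg]$. Comparing degrees and using $[z,e]=0$, we obtain
\[
\fg_{\nabla S'}=[z,\fg_J]=[z,[\ft,e]]=[[z,\ft],e]=[\fg_{S'},e].
\]
Hence $\dim\cN'=|S'|-|\nabla S'|$. The union $S$ of the sets $S'$ over all degrees satisfies $\dim\cN=|S|-|\nabla S|$. Lemma~\ref{lem:tangent} gives the formula.

For regular $x$, the scheme is integral of dimension $d$. So $wB$ is nonsingular exactly when $|\nabla S|\ge|S|$ for all $S\subseteq I_w$. Hall's marriage theorem completes the proof.
\end{proof}

\begin{example}
In type $B_2$, let $\alpha$ be the long simple root and $\beta$ the short one. For the Peterson variety, $s=0$, $J=\Delta$ and $I=\{\alpha+\beta,\alpha+2\beta\}$. The set $I_{s_\alpha}$ contains the highest root, so $s_\alpha B$ is singular. On $I_{s_\beta}=\{\alpha,\alpha+\beta\}$, adding $\beta$ is an injection into $\Phi$, so $s_\beta B$ is nonsingular.
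\end{example}

In type A, take two Jordan blocks of $X$ with the same eigenvalue, possibly equal, occupying the intervals $[p,p']$ and $[q,q']$. For $l\ge1$ at most both block sizes, call $\{(p+i,\ q'-l+1+i)\mid0\le i<l\}$ a \textbf{string}. The strings are disjoint, and their indicator matrices form a basis of the centralizer of $X$. So $\dim\cN(wB)$ counts the strings contained in $\{(w(i),w(j))\mid(i,j)\text{ a gap}\}$.

By Theorem~\ref{thm:sigma}, whenever $\sigma\ge1$ a permutation flag is singular exactly when there is such a string. For a single Jordan block, this is the transpose of the criterion of \cite{AI}.

\section{Bounding the singular locus}

We fiber the conjugacy class of $X$ over a partial flag variety. The method is the usual dimension count for fibers of moment maps, as in \cite{CB}. For dimension formulas obtained from affine pavings, see \cite{Tym,HPR}.

Let $Y$ be the variety of partial flags $E$ whose subquotients have dimensions $\lambda_k$. Let $\fp_E$ be the stabilizer of $E$ in $\fg$, with nilradical $\fu_E$. The $B$-orbits $Y_\kappa$ are indexed by colorings, and $Y_\kappa$ contains the flag $E_k=\langle e_i\mid\kappa(i)\le k\rangle$. For this flag,
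\[
\codim Y_\kappa=\#\{i<j\mid\kappa(i)<\kappa(j)\},\qquad
\dim(H^\perp\cap\fp_E)=\#\{\text{gaps }(i,j)\mid\kappa(i)\le\kappa(j)\}.
\]
Thus $\cod(\kappa)=\codim Y_\kappa-\dim(H^\perp\cap\fp_E)$, and
\begin{equation}\label{eq:inertia}
\dim\{(E,z)\mid 0\ne z\in H^\perp\cap\fp_E\}=\dim Y-\sigma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Let $O$ be the conjugacy class of $X$. It has dimension $2\dim Y$. Adding the subspaces $\ker(y-c)^l$ in the chosen order defines an equivariant map $O\to Y$. Let $\Hess_\kappa$ be the set of $gB\in\Hess(X,h)$ for which $g^{-1}Xg$ maps to $Y_\kappa$.

Let $E\in Y_\kappa$ be the coordinate flag, and let $s$ be the diagonal matrix whose $i$th entry is the eigenvalue of $\kappa(i)$. The fiber of $O\to Y$ over $E$ is open in $s+\fu_E$. It is all of $s+\fu_E$ if $X$ is diagonalizable. Since $(H+\fu_E)^\perp=H^\perp\cap\fp_E$, we have
\[
\dim\bigl(H\cap(s+\fu_E)\bigr)=\dim H+\dim Y-n^2+\dim(H^\perp\cap\fp_E).
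\]
Pass from $H\cap O$ to $G/B$ through $\{g\mid g^{-1}Xg\in H\}$. The centralizer of $X$ is connected of dimension $n^2-2\dim Y$. So $\Hess_\kappa$ is empty or irreducible of dimension $d-\cod(\kappa)$. It is nonempty if $X$ is diagonalizable.

(1) A matrix commuting with $y\in O$ preserves the flag attached to $y$. So $\Sigma$ meets $\Hess_\kappa$ only if $H^\perp\cap\fp_E\ne0$, and $\dim\Sigma\le d-\sigma$. If $\sigma\ge1$, then $\cod(\kappa)\ge1$ except for the open orbit. So there is just one irreducible component. Lemma~\ref{lem:tangent} gives the remaining claims.

(2) First let $X$ be diagonalizable, and let $\kappa$ attain $\sigma\le0$. If $Y_\kappa$ is open, then $\cod(\kappa)<0$ and the dimension exceeds $d$. Otherwise $\Hess_\kappa$ has dimension at least $d$ and misses the nonempty open stratum. The variety then has dimension greater than $d$, or it is connected and reducible. In each case the scheme is not normal of dimension $d$.

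A general $X\in s+\fu_E$ is a limit of diagonalizable matrices with the same ordered columns: perturb the scalars on the subquotients of $E$ so that they become distinct. Now apply Lemmas~\ref{lem:tangent} and~\ref{lem:mono}.
\end{proof}

\section{Normality of abelian Hessenberg varieties}

Throughout this section $h(1)\ge a$, $h(a+1)=n$ and $b=n-a$. Call $1,\dots,a$ the \textbf{left} vertices, and the others the \textbf{right} vertices. Every gap joins a left vertex to a right vertex. So the elements of $H^\perp$ are linear maps $V/V_a\to V_a$, and they have square zero.

Passing to dual flags reverses $[n]$ and exchanges left and right. It preserves the Jordan type of $X$. We refer to this symmetry as \textbf{duality}.

\subsection{Matrices of fixed rank}

\begin{lemma}\label{lem:rank}
The matrices of rank $\rho$ in $H^\perp$ form a variety of dimension $\rho(n-\rho)-\omega(\rho)$. In particular, $\omega$ is invariant under duality. Moreover,
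\[
\sigma=\min_{1\le\rho\le n/2}\bigl(\omega(\rho)-f(\rho)\bigr).
\]
\end{lemma}

\begin{proof}
Stratify by the Schubert cell of the image, indexed by a set $S$ of left vertices. This cell has dimension $\#\{i<i'\mid i\notin S,\ i'\in S\}$. The elements of $H^\perp$ with image in the coordinate subspace of $S$ have a basis indexed by the gaps starting in $S$. One of these elements has rank $\rho$ exactly when $S$ is matchable. The two dimensions add up to $\rho(n-\rho)-\out(S)$, which proves the first claim.

Let $z^2=0$, with $z$ of rank $\rho$. On the subquotients of a $z$-stable flag $E\in Y$, it has ranks $\rho_k\le\lambda_k/2$ with $\sum\rho_k\le\rho$. By (M2) applied to $z$, the flags with these ranks form a variety of dimension
\[
\dim Y-\rho(n-\rho)+\sum_k\rho_k(\lambda_k-\rho_k).
\]
The last sum is at most $f(\rho)$, since $f$ is nondecreasing up to $n/2$.

This bound is attained. If $\rho\le\sum\lfloor\lambda_k/2\rfloor$, take $z$ block diagonal. Otherwise take $\rho_k=\lfloor\lambda_k/2\rfloor$, and obtain the remaining rank by pairing the unused vectors of odd columns. The formula for $\sigma$ now follows from \eqref{eq:inertia}.
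\end{proof}

The first claim does not use $h(a)>a$. It therefore also applies after deleting any set of vertices.

\subsection{A stratification}

For a subspace $A\subseteq V$ of dimension $a$, let $\varphi\colon A\to V/A$ be induced by $X$, and let $r$ be its rank. Let $U$ be the largest submodule contained in $A$, and let $K$ be the submodule generated by $A$. Put
\begin{gather*}
M=K/U,\qquad Q=V/K,\qquad u=\dim U,\qquad q=\dim Q,\\
\ve=\delta(V)-\delta(U)-\delta(M)-\delta(Q)-r(u+q).
\end{gather*}
Write the columns of $U$, $K$ and $V$ as $u_k$, $u_k+\mu_k$ and $\lambda_k=u_k+\mu_k+q_k$. Clearly $u\le a-r$ and $q\le b-r$.

\begin{lemma}\label{lem:subspace}
The subspaces $A$ with given $r$ and given isomorphism types of $U,M,Q$ form a variety that is empty or has dimension $r(n-r)+\ve$. We have $\mu_k\le r$ and
\[
\ve\le\ve':=\sum_k\bigl(u_kq_k-(r-\mu_k)(u_k+q_k)\bigr).
\]
If $\ve=\ve'$, the columns of $Q$ are the $q_k$, rearranged within each eigenvalue.
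\end{lemma}

\begin{proof}
The subspace $A'=A/U$ generates $M$, contains no nonzero submodule, and gives a map $\varphi'\colon A'\to M/A'$ of rank $r$. Conversely, any such $A'$ determines an $A$ with the given $U$ and $K$.

The rank condition on $A'$ is transversal unless some nonzero $z\colon\coker\varphi'\to\ker\varphi'$ annihilates its differential under the trace pairing. Such a $z$, viewed as an endomorphism of $M$, commutes with $X$. Its image is a submodule of $A'$, so $z=0$. Thus the choices of $A'$ form a smooth variety of dimension $r(n-u-q-r)$. Fact (M2) now gives the first claim.

For each eigenvalue $c$, the map $X-c$ is injective on $A'$. So $(X-c)A'\cap A'$ has dimension $\dim A'-r$. Also $(X-c)M+A'=M$, because $A'$ generates. Hence $X-c$ has rank at least $\dim M-r$ on $M$, and every column of $M$ is at most $r$. Apply (M3) to the filtrations of $M$ and $Q$ induced by the subspaces $\ker(X-c)^l$ of $V$. This proves the other claims.
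\end{proof}

Call an edge from a left vertex to a right vertex a \textbf{box}. A flag with $V_a=A$ lies in $\Hess(X,h)$ exactly when the matrix of $\varphi$ is supported on the boxes. Under the two triangular groups, the orbits of such matrices are indexed by \textbf{rook placements} $R$, that is, sets of pairwise disjoint boxes.

A rook $(i,j)\in R$ \textbf{covers} the boxes $(i',j)$ with $i'\ge i$ and the boxes $(i,j')$ with $j'\le j$. The covered boxes span the tangent space to the orbit. So its codimension is the number $\inv(R)$ of uncovered boxes. This is the statistic of Garsia and Remmel \cite{GR}; see also \cite{Hag}.

A vertex is \textbf{free} if it lies on no rook. Let $\fr(R)\le\inv(R)$ be the number of boxes with both ends free. Let $\omega_R$ be the function $\omega$ computed on the free vertices.

A \textbf{stratum} of $\Hess(X,h)$ is a nonempty set obtained by fixing $R$ and the isomorphism types of $U,M,Q$. For a stratum, let $g(p)$ be the dimension of the set of module maps $Q\to U$ of rank $p$.

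\begin{lemma}\label{lem:strata}
A stratum has dimension $d+\ve-\inv(R)$. It lies in $\Sigma$ if $\dim\Hom(Q,U)>\fr(R)$. Its intersection with $\Sigma$ has codimension at least
\[
\min_{p\ge1}\bigl(\omega_R(p)-g(p)+1\bigr)
\]
in the stratum.
\end{lemma}

\begin{proof}
The matrices of rank $r$ form one orbit of $\GL_a\times\GL_b$, of dimension $r(n-r)$. So the flags over a fixed $A$ with placement $R$ form a variety of dimension $d-r(n-r)-\inv(R)$. With Lemma~\ref{lem:subspace}, this gives the dimension formula.

This variety of flags is homogeneous under the stabilizer of $\varphi$, which maps onto $\GL(\ker\varphi)\times\GL(\coker\varphi)$. It therefore maps, with isomorphic fibers, onto the variety of pairs of flags in $\ker\varphi$ and $\coker\varphi$.

An element of $\cN$ has image in $U$ and kills $K$. So $\cN$ consists of the $z\in\Hom(Q,U)$ that, as maps $\coker\varphi\to\ker\varphi$, vanish at the $\fr(R)$ boxes with free ends. This proves the second claim.

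For a fixed $z$ of rank $p$, this vanishing has codimension $\omega_R(p)$ on pairs of flags, by Lemma~\ref{lem:rank}. Counting pairs of flags together with $z$, up to scaling $z$, proves the last claim.
\end{proof}

Counting homomorphisms by their rank in this way goes back to Schofield \cite{Sch}.

\begin{lemma}\label{lem:omega}
For all $p$, we have $\omega(p)\le\omega_R(p)+rp+\frac12(\inv(R)-\fr(R))$.
\end{lemma}

\begin{proof}
Let $S$ attain $\omega_R(p)$. Restoring the two vertices of a rook $(i,j)$ adds at most two edges starting at a given $i'\in S$. It adds two only if $i'<i$ and $(i',j)$ is a box. That box is uncovered, and only its left end is free.

So $\omega(p)\le\omega_R(p)+rp+n_1$, where $n_1$ counts the uncovered boxes with only the left end free. By duality, the same holds for the number $n_2$ of uncovered boxes with only the right end free. Finally, $n_1+n_2\le\inv(R)-\fr(R)$.
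\end{proof}

The next lemma constructs strata.

\begin{lemma}\label{lem:exist}
Let $R$ have $r$ rooks, and put $\nu_k=\max(\lambda_k-r,0)$. Suppose that $u+q=\sum\nu_k$, with $0\le u\le a-r$ and $0\le q\le b-r$. Let $(u_k)$ be an optimal vector of sum $u$ for the columns $\nu_k$, with $\tau$ disjoint split pairs. Put $q_k=\nu_k-u_k$. Then there is a stratum with placement $R$ such that
\[
\dim U=u,\qquad\dim Q=q,\qquad\ve=\sum_ku_kq_k,\qquad\dim\Hom(Q,U)\ge\ve+\tau .
\]
\end{lemma}

\begin{proof}
Write $V=M\oplus V'$, where $M$ contains the $r$ largest Jordan blocks of each eigenvalue. Then $V'$ has columns $\nu_k$. Optimality gives $u_k\ge u_{k'}$ whenever $\nu_k>\nu_{k'}$. After permuting equal columns, we may therefore assume that the $u_k$ are the columns of a module.

By (M1), the submodules $U\subseteq V'$ of this type form a variety of dimension $\sum u_kq_k$. By (M2), one of them has a quotient $Q$ with $\delta(V')-\delta(U)-\delta(Q)=\sum u_kq_k$. By (M3), the columns of $Q$ are the rearranged $q_k$. Exchanging the two $q_k$ of a split pair raises $\sum u_kq_k$ by one. So (M1) and the rearrangement inequality give $\dim\Hom(Q,U)\ge\sum u_kq_k+\tau$.

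Put $K=M\oplus U$. Since $\delta(V)=\delta(M)+\delta(V')+r(u+q)$, we get $\ve=\sum u_kq_k$.

It remains to find a subspace of $M$ of dimension $a-u$ and rank $r$ that generates $M$ and contains no nonzero submodule. Put $n'=\dim M\ge2r$. The subspaces of dimension $a-u$ and rank at most $r$ include the submodules of that dimension. They form a nonempty degeneracy locus, of dimension at least $r(n'-r)$.

Apply Lemma~\ref{lem:subspace} to $M$. Consider a piece of this locus of rank $r'=r-D$, with data $u'_k,\mu'_k,q'_k$, and put $y_k=u'_k+q'_k$. The columns of $M$ are at most $r$, so $r'-\mu'_k\ge\max(0,y_k-D)$. Hence
\[
u'_kq'_k-(r'-\mu'_k)y_k\le y_k\bigl(y_k/4-\max(0,y_k-D)\bigr)\le Dy_k/4 .
\]
If $D>0$, the piece has dimension at most $r'(n'-r')+D(n'-2r')/4<r(n'-r)$. If $D=0$ and some $y_k>0$, the middle expression is negative, and the dimension is again less than $r(n'-r)$. So the piece with $D=0$ and all $y_k=0$ is nonempty.
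\end{proof}

\subsection{Singular strata of codimension one}

\begin{proposition}\label{prop:suff}
If \eqref{eq:main} holds, then $\dim\Sigma\le d-2$.
\end{proposition}

\begin{proof}
Suppose that a stratum meets $\Sigma$ in dimension at least $d-1$. Then $u,q>0$, and by duality we may assume $u\le q$. Take the numbers $u_k,\mu_k,q_k$ from any point of the stratum. Let $L$ be the last $u$ free left vertices, and let $L'$ be the first $q$ free right vertices. Let $\rho\le u$ be the largest number of disjoint gaps between $L$ and $L'$.

\emph{Step 1: $\rho\ge1$.} Suppose that $\rho=0$. For general flags in $\ker\varphi$ and $\coker\varphi$, the vectors indexed by $L'$ span $Q$, and $U$ projects isomorphically onto the coordinates in $L$. All pairs in $L\times L'$ are boxes, so $\cN=0$ for these flags.

The stratum must therefore have dimension at least $d$. This forces equality throughout
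\[
\ve\le\ve'\le\sum_ku_kq_k\le uq\le\fr(R)\le\inv(R).
\]
So a single index $k$ carries $U$ and $Q$, and $\lambda_k=u+q+r$. Then \eqref{eq:main} and Lemma~\ref{lem:omega} give
\[
g(p)=p(u+q-p)\le f(p)-rp\le\omega_R(p)-1\qquad(1\le p\le u).
\]
The stratum has dimension $d$, and $\Sigma$ has codimension at least two in it by Lemma~\ref{lem:strata}. This is a contradiction.

\emph{Step 2: the stratum has dimension $d-1$.} Let $e'$ be the number of boxes in $L\times L'$. A general matrix supported on the $uq-e'$ gaps there has rank $\rho$. By Lemma~\ref{lem:rank}, the function $\omega$ of $L\cup L'$ takes the value $e'-(u-\rho)(q-\rho)$ at $\rho$. Restoring the other free vertices adds at most $\fr(R)-e'$ edges starting in $L$. Hence
\begin{equation}\label{eq:free}
\omega_R(\rho)\le\fr(R)-(u-\rho)(q-\rho).
\end{equation}

Choose integers $0\le\rho_k\le u_k$ with sum $\rho$ such that either $\rho_k\le\min(u_k,q_k)$ for all $k$, or $\rho_k\ge\min(u_k,q_k)$ for all $k$. Put
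\[
P=\sum_k(u_k-\rho_k)(q_k-\rho_k),\qquad P'=\sum_k(r-\mu_k)(u_k+q_k-\rho_k).
\]
Then $P\le(u-\rho)(q-\rho)$ and $P'\ge0$. Expanding gives $\sum\rho_k(\lambda_k-\rho_k)=\ve'+r\rho-P+P'$. Combining this identity with \eqref{eq:free} and Lemma~\ref{lem:omega}, we obtain
\begin{align*}
\inv(R)-\ve\ \ge\ &\bigl(\omega(\rho)-f(\rho)\bigr)+\tfrac12\bigl(\inv(R)-\fr(R)\bigr)+(\ve'-\ve)+P'\\
&+\Bigl(f(\rho)-\sum_k\rho_k(\lambda_k-\rho_k)\Bigr)+\bigl((u-\rho)(q-\rho)-P\bigr).
\end{align*}
The left side is at most $1$. The first term on the right is at least $1$, and the others are nonnegative. So the stratum has dimension $d-1$, the first term is $1$, and the others vanish, for every allowed choice of $(\rho_k)$. In particular:
\begin{itemize}
\item $\rho$ is not critical, and $(\rho_k)$ is optimal;
\item $\inv(R)=\fr(R)$;
\item the columns of $Q$ are the rearranged $q_k$;
\item $\mu_k=r$ whenever $q_k>0$.
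\end{itemize}

\emph{Step 3: the order of the $q_k$.} Call $(k,k')$ an \emph{inversion} if the two indices have the same eigenvalue, $u_k>u_{k'}$ and $q_k<q_{k'}$.

Suppose that $\rho<u$. Since $P=(u-\rho)(q-\rho)>0$, there is an index $k_0$ with $u_k=q_k=\rho_k$ for all $k\ne k_0$. If $u=q$, then $u_k=q_k$ for all $k$. If $u<q$, then $\rho_k=0$ for $k\ne k_0$, since otherwise moving a unit from $\rho_k$ to $\rho_{k_0}$ would lower $P$. In both cases there are no inversions.

Suppose that $\rho=u$, so that $(u_k)$ is optimal. Let $(k,k')$ be an inversion. Then $\mu_{k'}=r$. Moving a unit from $u_k$ to $u_{k'}$ cannot increase $\sum u_k(\lambda_k-u_k)$, so
\[
(r-\mu_k)+(q_{k'}-q_k)+(u_k-u_{k'})\le2 .
\]
Thus $\mu_k=r$ and the other two differences equal one. So every inversion is a split pair. As $\rho$ is not critical, no two inversions are disjoint.

If there is an inversion, exchange its two entries $q_k,q_{k'}$. No inversion remains afterwards: one would come from an earlier inversion that is disjoint from $\{k,k'\}$ or has a difference of at least two.

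\emph{Step 4: the conclusion.} Let $\tilde q_k$ be the numbers $q_k$ after this exchange, if there was one. For each eigenvalue, the pairs $(u_k,\tilde q_k)$ are, up to order, the pairs of corresponding columns of $U$ and $Q$. Factoring a map $Q\to U$ through its image and using (M1), we find
\[
g(p)\le\max\Bigl\{\sum_kp_k(u_k+\tilde q_k-p_k)\Bigm|0\le p_k\le\min(u_k,\tilde q_k),\ \sum_kp_k=p\Bigr\}.
\]
Away from the exchanged pair, $u_k+\tilde q_k=\lambda_k-r$ whenever $p_k>0$. On that pair, the two equal values $\lambda_k-r$ are changed by $+1$ and $-1$. This adds $D=p_k-p_{k'}$ to the sum.

Making $p_k$ and $p_{k'}$ as equal as possible raises $\sum p_k(\lambda_k-p_k)$ by $\lfloor D^2/2\rfloor\ge D-1$. Therefore
\[
g(p)\le f(p)+1-rp\le\omega(p)-rp\le\omega_R(p).
\]
By Lemma~\ref{lem:strata}, the stratum meets $\Sigma$ in dimension at most $d-2$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:nec}
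If \eqref{eq:main} fails, then $\dim\Sigma\ge d-1$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:sigma} and Lemma~\ref{lem:rank}, we may assume that $\sigma=1$ and that $\omega(\rho)=f(\rho)+1$ for a critical $\rho$. By duality, assume $a\le b$.

Let $S$ attain $\omega(\rho)$. Let $R$ be the placement of a general matrix supported on the boxes that do not start in $S$. It covers all these boxes, and it has $r\le a-\rho\le b-\rho$ rooks.

Fix $i'\in S$. A rook $(i,j)$ either covers the box $(i',j)$, if $i<i'$, or gives an edge $(i',i)$ leaving $S$, if $i>i'$. So at least $r$ edges from $i'$ that leave $S$ are not uncovered boxes. It follows that
\begin{equation}\label{eq:invR}
\inv(R)\le\omega(\rho)-r\rho=f(\rho)+1-r\rho .
\end{equation}
Deleting $\min S$ also gives $\omega(\rho-1)\le\omega(\rho)-r$. Since $\rho\ge2$ and $\omega(\rho-1)>f(\rho-1)$, we get $r\le\eta_\rho$.

Put $\nu_k=\max(\lambda_k-r,0)$ and $\nu=\sum\nu_k$. At least four columns exceed $\eta_\rho$, so $\nu\le n-2r$. Let $\tilde f$ be the function $f$ for the columns $\nu_k$. The nonnegative entries of its list are the numbers $\eta_i-r$ with $\eta_i\ge r$. Thus $\tilde f(\rho)=f(\rho)-r\rho$, and $\rho$ is critical for the $\nu_k$.

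Put $u=\max(\rho,\nu-b+r)$ and $q=\nu-u$. Then $u\le a-r$ and $q\le b-r$. Moreover, $u=\rho$ or $\rho<u\le\nu-\rho$. We claim that some optimal vector of sum $u$ has $\tau$ disjoint split pairs, where
\begin{equation}\label{eq:claim}
\tilde f(u)\ge\tilde f(\rho),\qquad\tilde f(u)+\tau\ge\tilde f(\rho)+2 .
\end{equation}

This is clear for $u=\rho$. By the symmetry $u\leftrightarrow\nu-u$, it remains to treat $\rho<u\le\nu/2$. If $\eta_\rho=r$, the list of $\tilde f$ vanishes from position $\rho-1$ to position $\nu-\rho+2$. Then $\tilde f(u)=\tilde f(\rho)$ and $u$ is critical, so the claim holds.

If $\eta_\rho>r$, the entries in positions $\rho+1$ and $\rho+2$ are positive. This proves the claim for $u\ge\rho+2$. For $u=\rho+1$, selecting one more entry raises $\tilde f$ and destroys at most one of the two split pairs. So \eqref{eq:claim} holds in all cases.

By \eqref{eq:invR} and \eqref{eq:claim}, Lemma~\ref{lem:exist} gives a stratum with $\ve\ge\inv(R)-1$ and $\dim\Hom(Q,U)>\inv(R)$. By Lemma~\ref{lem:strata}, it has dimension at least $d-1$ and lies in $\Sigma$.
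\end{proof}

\subsection{From the scheme to the variety}

It remains to exclude a normal variety that has excess dimension or underlies a nonreduced scheme.

\begin{proposition}\label{prop:irr}
If $X$ is non-scalar and the Hessenberg variety is irreducible, then $\Sigma$ is a proper subset of it.
\end{proposition}

\begin{proof}
We first note that, for each $0<p<n$, some flag in $\Hess(X,h)$ has $XV_p\not\subseteq V_p$. Indeed, a suitable ordering of a Jordan basis gives an $X$-stable flag with $X$ non-scalar on $V_{p+1}/V_{p-1}$. We may then vary $V_p$.

Suppose that $\Sigma$ is the whole variety. Take $a=\max\{i\mid h(i)<n\}$, and consider the dense stratum. It has $u,q>0$. By semicontinuity, its $r$ is the largest that occurs, and its $u$ and $q$ are the smallest. In particular $r\ge1$.

Put $\nu=\sum\max(\lambda_k-r,0)$. Since $\mu_k\le r$, we have $\nu\le u+q\le n-2r$. Lemma~\ref{lem:exist} gives a stratum with $\dim U=\max(0,\nu-b+r)$, and one with $\dim Q=\max(0,\nu-a+r)$. Hence $u+q\le2\nu-(n-2r)$. This forces
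\[
\nu=n-2r,\qquad U=\ker\varphi,\qquad Q=\coker\varphi .
\]
Thus $\sum\min(\lambda_k,r)=2r$, and some column exceeds $r$. There are two possibilities.

\emph{Case 1: some $X-c$ has rank $r$.} We may take $c=0$. Since $\cN\ne0$, some gap $(i_0,j_0)$ has both ends free. No rook $(i,j)$ satisfies both $i<i_0$ and $j>j_0$. This case does not use our choice of $a$, so by duality we may assume that the rook $(i,j)$ with largest $i$ has $i>i_0$. On the dense stratum, $\dim XV_{i_0}$ is the number of rooks starting before $i_0$.

Replace $(i,j)$ by the edge $(i_0,i)$. Let $y_0\in H$ be the partial permutation matrix sending the start of each of these $r$ edges to its end. All the starts precede all the ends. So, as $g$ ranges over $B$, the matrix $y_0g\in H$ induces every endomorphism of its image.

An $n\times n$ matrix of rank $r$ is determined up to conjugacy by its restriction to its image. So some $y_0g$ is conjugate to $X$. It gives a flag at which $\dim XV_{i_0}$ exceeds its general value. This is a contradiction.

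\emph{Case 2: there are exactly two columns, both greater than $r$.} A placement of $r+1$ rooks would give a stratum, by Lemma~\ref{lem:exist}. So there is none, and the dense stratum has $\inv(R)=0$. Since $r<a$, K\H{o}nig's theorem gives $p\in[a]$ with $h(p)-p=r$. Every rook contains exactly one of the vertices $p+1,\dots,h(p)$.

If $p=a$, then $V_{h(a)}=K$ is a submodule on the dense stratum. If $h(p)=a$, then $V_p=U$ is one. Both contradict the first paragraph. So $p<a<h(p)$.

Delete the rook with the largest left end at most $p$. The boxes that become uncovered are that rook and possibly some with the same right end and a free left end. There are at most $u+1$ of them. Alternatively, delete the rook with the smallest right end greater than $h(p)$. This uncovers at most $q$ boxes, since the free vertex $n$ lies on no box. So some placement $R'$ of $r-1$ rooks has
\[
\inv(R')\le\min(u+1,q)\le\lceil(u+q)/2\rceil .
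\]

Apply Lemma~\ref{lem:exist} to $R'$, with dimensions $u+1$ and $q+1$. Comparing an optimal vector with $(u_1+1,u_2)$ and $(u_1,u_2+1)$, we see that $\ve$ increases by at least
\[
\max(q_1+u_2,\ u_1+q_2)\ge\lceil(u+q)/2\rceil .
\]
The new stratum has dimension at least that of the dense one. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal} and Corollary~\ref{cor:local}]
By Lemma~\ref{lem:tangent} and Propositions~\ref{prop:suff} and~\ref{prop:nec}, condition \eqref{eq:main} holds if and only if $\Hess(X,h)$ is a normal scheme of dimension $d$. Together with Lemma~\ref{lem:mono}, this proves the corollary.

Now suppose that $X$ is non-scalar and that the variety is normal. It is connected, hence irreducible. By Proposition~\ref{prop:irr}, it has a point outside $\Sigma$. So it has dimension $d$, and $\dim\Sigma<d$. The scheme is then reduced, by Lemma~\ref{lem:tangent}. It is therefore normal of dimension $d$, and \eqref{eq:main} holds.
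\end{proof}

\section{Future directions and open problems}

For $X=N$ we have $f=0$, and the critical values are $2,\dots,n-2$. The function $h^{(a)}$ then violates \eqref{eq:main} exactly when $1<a<n-1$, $h(a-1)=a$ and $h(a)=a+1$. So the normality theorem of \cite{AI} says that the converse of Corollary~\ref{cor:local} holds for $N$.

\begin{openproblem}
Does the converse of Corollary~\ref{cor:local} hold for every matrix?
\end{openproblem}

Our proof uses that the flags induced on $\ker\varphi$ and $\coker\varphi$ vary freely within a stratum. This can fail when $h$ is not abelian.

\end{document}
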